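# Path Queries with String Variables Realise Every NP-Hard Degree in PSpace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path queries with string variables (backreferences) can be PSpace-hard in data complexity, while several syntactic fragments are in NL. We study what lies between these bounds. Our main result is that every NP-hard problem in PSpace is polynomial-time Turing equivalent to the evaluation of a fixed single-edge query with three string variables. We also obtain complete queries for coNP, for every higher level of the polynomial hierarchy, and for PP. These queries redefine variables under a star, which Schmid's conjunctive xregex path queries (CXRPQs) do not allow. For CXRPQs, one edge and one variable already give a P-complete query, a query equivalent to integer factoring, an NP-intermediate query (unless P = NP), and an infinite hierarchy of space complexities. It is undecidable whether such a query can be evaluated in NL.

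## 1 Introduction

Most query languages for graph databases are built on one primitive: find a path whose label matches a regular expression (see [2]). For a fixed expression, this is a reachability problem and therefore in NL. The same bound holds for conjunctive regular path queries and for their extension by regular relations [3].

Schmid [13] extended path queries by *string variables*. A definition $\mathsf x\{\beta\}$ reads a word matched by $\beta$ and stores it, and a reference $\mathsf x$ reads the stored word again. Such expressions are called *xregex*. Consider the queries that ask for a path matched by

$$
\begin{aligned}
\alpha_1&=\#\,\mathsf x\{(\mathtt a\vee\mathtt b)^*\}\,\#\#\,\mathsf x\,\#\#\#,\\
\alpha_2&=\#\,\mathsf x\{\mathtt a^*\}\,(\#\#\,\mathsf x)^*\,\#\#\#,\\
\alpha_3&=\#\,\mathsf x\{(\mathtt a\vee\mathtt b)^*\}\,(\#\#\,\mathsf x)^*\,\#\#\#.
\end{aligned}
$$

The first is in NL [13, Theorem 2]. The third is PSpace-hard [13, Theorem 1], since a database can chain any number of automata, which then have to accept a common word. For the second query these automata are unary, and evaluation is NP-complete (cf. [14]).

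### 1.1 Main Goal of this Work

The tractable fragments in [13] forbid references under a star or bound the length of stored words. These conditions are sufficient, but they do not locate the boundary of tractability. The examples suggest a trichotomy between NL, NP and PSpace that could be read off the query. We therefore ask two questions.

1. Which data complexities do queries with string variables have?
2. Can the tractable queries be recognised?

### 1.2 Regular Realizability and Other Earlier Work

Searching a graph for a path with a label in a fixed language is known as a *regular realizability problem*. Vyalyi [15] showed that every decision problem is equivalent to such a problem. There, the fixed language is arbitrary and may itself be hard. In contrast, the language of an xregex is in NL, so any further hardness has to come from the interaction with the graph. Rubtsov and Vyalyi [11] discuss intermediate complexities for context-free languages. We know of no earlier result of this kind for xregex.

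We use several known ideas. Freydenberger [6] showed that one string variable can describe the errors in encodings of computations. Checking a computation with one automaton per tape cell goes back to Kozen [9]. Bodirsky and Grohe [4] obtained non-dichotomies for constraint satisfaction by making ill-formed inputs trivial. Our NP-intermediate query uses Ladner's diagonalisation [10], applied to a parameter as in [8].

### 1.3 Technical Contributions

All our queries have a single edge and can be taken over a binary alphabet. An xregex is *sequential* if, roughly, no match defines a variable twice. This restriction is part of the definition of CXRPQs.

| Xregex | Result |
|---|---|
| General, three variables | Every NP-hard problem in PSpace occurs, up to polynomial-time Turing equivalence (Theorem 1). |
| Sequential, one variable | Every NP witness problem with a circuit constraint occurs, including factoring (Theorem 2). |
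| Sequential, one variable | Infinitely many space complexities occur (Theorem 3). |
| Sequential, one variable | Membership in NL is undecidable (Theorem 4). |

Encoding a machine in a query is not difficult. The difficulty is the matching upper bound, because a database may contain only some of the intended paths. Evaluation then answers questions about the intermediate configurations of the machine, and these can be much harder than the language it accepts.

The proof of Theorem 1 prevents this. Besides running the machine, the query reads *every possible step* of the machine on the given input, and it repeats this exponentially often. In a database with fewer nodes than repetitions, one repetition lies inside a strongly connected component. That component offers all steps, so it cannot restrict the computation. Whether such a component exists is a coNP question.

Our answer to the first question is complete only for NP-hard degrees, and only for general xregex. For sequential xregex we refute the trichotomy and answer the second question, but we do not determine all degrees.

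## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Logspace many-one reducibility is denoted by $\le_{\log}$, and polynomial-time Turing equivalence by $\equiv_T$. NP-hardness refers to polynomial-time Turing reductions.

### 2.1 Xregex

An *xregex* over $\Sigma$ is a regular expression that may also contain references $\mathsf x$ and definitions $\mathsf x\{\beta\}$, where $\mathsf x$ does not occur in $\beta$. If references and the brackets of definitions are treated as letters, then an xregex generates a regular set of *ref-words*.

A ref-word is evaluated from left to right. A definition assigns to its variable the word produced between its brackets. A reference produces the current value of its variable, which is initially empty. The set of words produced by $\alpha$ is $\mathcal L(\alpha)$; see [12].

We call an xregex *sequential* if none of its ref-words defines a variable twice or refers to a variable that is not yet defined. For sequential xregex with one variable, our queries are CXRPQs and have the same meaning as in [13]. An xregex is *vstar-free* if no definition or reference is under $+$ or $*$.

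### 2.2 Path Queries

A *database* $\mathcal D$ is a finite directed multigraph with edge labels from $\Sigma$. Its number of nodes is always called $n$. Paths may repeat nodes and edges. We say that $\mathcal D$ *reads* a word if the word labels some path. For a fixed xregex $\alpha$, the problem $\mathrm{Eval}(\alpha)$ asks whether a given database reads a word of $\mathcal L(\alpha)$.

**Lemma 1** (special case of [13, Theorem 2]). *If $\alpha$ is sequential and vstar-free and has one variable, then $\mathrm{Eval}(\alpha)\in\mathsf{NL}$.*

The following bound is a routine application of transition matrices.

**Proposition 1.** *For every xregex $\alpha$, $\mathrm{Eval}(\alpha)\in\mathsf{PSpace}$.*

*Proof.* Represent a word by the Boolean $n\times n$ matrix of the node pairs that it connects. Concatenation becomes matrix multiplication. Guess a ref-word symbol by symbol. Maintain the matrices of the word produced so far, of the value of each variable, and of the content of each open definition. Accept if the first matrix is non-zero at the end. Savitch's theorem removes the nondeterminism. ∎

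The size of $\Sigma$ is immaterial. Replacing the $i$-th letter by $\mathtt{10}^i\mathtt 1$ in $\alpha$ gives a logspace equivalent problem. In one direction we subdivide the edges; a code word can then only be read along a whole subdivided edge. In the other direction we create an edge for each pair of nodes connected by a code word.

### 2.3 Machines and Rows

An *in-place machine* is a deterministic one-tape Turing machine that never leaves the cells of its non-empty input. It has a read-only input track over an alphabet $I$ and a work track over an alphabet $W$, with $|W|\ge2$. The work track also records the head and the state. Halting configurations repeat forever.

Let $\Gamma=I\times W$. A *row* of width $k$ is any word $C\in\Gamma^k$, and its *input* is its projection to $I$. The initial rows and the accepting rows form regular sets. Except in Section 5.1, each input has exactly one initial row.

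Put $C[0]={\vdash}$ and $C[k+1]={\dashv}$. For $p\in[k]$, the $p$-th *window* of $C$ is
$$\mathrm{win}_p(C)=(C[p-1],C[p],C[p+1]).$$

We use two maps on rows, both of which preserve the input.

- The map $\mathtt s$ performs one step of the machine. As usual, $\mathtt s(C)[p]$ is a function of $\mathrm{win}_p(C)$. We extend this function to all windows, preserving the input letter, so that $\mathtt s$ is defined on all rows.
- The map $\mathtt c$ counts. Identify $W$ with $\{0,\dots,b-1\}$ and read the work track in base $b$, least significant digit first. Then $\mathtt c$ adds $1$ modulo $b^k$.

For each $\sigma\in\{\mathtt s,\mathtt c\}$, there is a fixed set $P_\sigma$ of pairs of windows such that rows $C,C'$ with the same input satisfy
$$
C'=\sigma(C)\iff(\mathrm{win}_p(C),\mathrm{win}_p(C'))\in P_\sigma\ \text{ for all }p\in[k].\tag{$*$}
$$
For $\mathtt s$ this is immediate. For $\mathtt c$, digit $p$ must increase by $1$ modulo $b$ if $p=1$ or if digit $p-1$ changes from $b-1$ to $0$. Otherwise it must stay the same.

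## 3 Clean Databases

All our queries have the form $\mathsf{err}\vee\beta$, where $\mathsf{err}$ describes errors and is easy to evaluate. Hence $\beta$ only matters on databases without errors. In this section, we fix an in-place machine and study these databases.

### 3.1 Tables and Errors

Let $\Sigma=\Gamma\cup\{\mathtt a,\mathtt s,\mathtt c,\vdash,\dashv,\#,\diamond\}$. A row of width $k$ is encoded with unary addresses:
$$
\langle C\rangle={\vdash}\,\mathtt a\,C[1]\,\mathtt a^2\,C[2]\cdots\mathtt a^k\,C[k]\,{\dashv}.
$$

A *table* is a word $T=\langle C_0\rangle\sigma_1\langle C_1\rangle\cdots\sigma_t\langle C_t\rangle$, where $t\ge0$, each $\sigma_i$ is $\mathtt s$ or $\mathtt c$, and all rows have the same input. It is *legal in column $p$* if $(\mathrm{win}_p(C_{i-1}),\mathrm{win}_p(C_i))\in P_{\sigma_i}$ for all $i\in[t]$. It is *legal* if it is legal in every column. By $(*)$, this means that $C_i=\sigma_i(C_{i-1})$ for all $i$.

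The *certificate* of a table of width $k$ is
$$
\mathrm{cert}(T)=\diamond\ \#\mathtt a\,T\ \#\mathtt a^2\,T\ \cdots\ \#\mathtt a^k\,T\ \diamond .
$$
We call $\#\mathtt a^pT$ a *block* with *header* $p$. This block is responsible for column $p$.

Let $\mathsf{Row}={\vdash}(\mathtt a^+\Gamma)^+{\dashv}$. The regular expressions $\mathsf{Init}$, $\mathsf{Acc}$ and $\mathsf{Zero}$ describe the words of $\mathsf{Row}$ whose projection to $\Gamma$ is initial, is accepting, or has only zeros on its work track. A bar denotes complement within $\mathsf{Row}$.

**Definition 1 (Errors).** Let $G=\Gamma\cup\{\vdash\}$, $A=\Gamma\cup\{\mathtt a\}$ and $B=\Sigma\setminus\{\#,\diamond\}$. An *error* is a word of one of the following forms, where $i,j\ge1$.

1. *Wrong first address or header:* ${\vdash}\mathtt{aa}$ or $\diamond\#\mathtt{aa}$.
2. *Wrong next address:* $G\,\mathtt a^i\,\Gamma\,\mathtt a^j\,\Gamma$ with $j\ne i+1$.
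3. *Different widths:* $G\,\mathtt a^i\,\Gamma\,{\dashv}\,\Sigma^*\,G\,\mathtt a^j\,\Gamma\,{\dashv}$ with $j\ne i$.
4. *Different inputs:* $G\,\mathtt a^i\,\gamma\,\Sigma^*\,G\,\mathtt a^i\,\gamma'$, where $\gamma,\gamma'\in\Gamma$ have different input letters.
5. *Wrong next header:* $\#\,\mathtt a^i\,{\vdash}\,B^*\,\#\,\mathtt a^j\,{\vdash}$ with $j\ne i+1$.
6. *Wrong last header:* $\#\,\mathtt a^i\,({\vdash}B^*\cap B^*G)\,\mathtt a^j\,\Gamma\,{\dashv}\,\diamond$ with $j\ne i$.
7. *Illegal column:* $\#\,\mathtt a^i\,U\,\mathtt a^i\,V\,\mathtt a^i\,\gamma'\,\mathtt a^*\,h'$. Here $\sigma\in\{\mathtt s,\mathtt c\}$, the pair of windows $((g,\gamma,h),(g',\gamma',h'))$ is not in $P_\sigma$, and
$$
U={\vdash}B^*\cap B^*g,\qquad
V=\gamma\,\mathtt a^*h\,\Sigma^*\ \cap\ A^*{\dashv}\,\sigma\,{\vdash}A^*\ \cap\ \Sigma^*g'.
$$

A database is *clean* if it reads no error.

Consider type 7 inside a block $\#\mathtt a^pT$, where $T$ is a table. The first $\mathtt a^i$ is the whole header, so $i=p$. The other two are whole addresses. By the definition of $V$, they lie in consecutive rows separated by $\sigma$, and the two triples are the $p$-th windows of these rows. Thus the block contains an error of type 7 if and only if $T$ is illegal in column $p$.

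**Lemma 2.** *The errors are described by a sequential, vstar-free xregex $\mathsf{err}$ with one variable. In particular, $\mathrm{Eval}(\mathsf{err})\in\mathsf{NL}$.*

*Proof.* Type 1 is regular. Types 2, 3, 5 and 6 have the form $R_1\mathtt a^iR_2\mathtt a^jR_3$ with $j\ne i+d$, where $d\in\{0,1\}$ and $R_1,R_2,R_3$ are regular. This set is described by
$$
R_1\,\mathsf x\{\mathtt a^+\}\,R_2\,\mathsf x\,\mathtt a^d\mathtt a^+\,R_3
\ \vee\
R_1\,\mathtt a^{1-d}\mathtt a^*\,\mathsf x\{\mathtt a^+\}\,R_2\,\mathsf x\,R_3 .
$$
For types 4 and 7, replace the first $\mathtt a^i$ by $\mathsf x\{\mathtt a^+\}$ and the others by $\mathsf x$. Let $\mathsf{err}$ be the alternation of these finitely many expressions, and apply Lemma 1. ∎

### 3.2 Properties of Clean Databases

We first show that, without errors, repeating a word suffices to verify it.

**Lemma 3.** *Let $z$ be a word in which no factor is an error.*

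(a) *Every factor of $z$ in $\mathsf{Row}$ encodes a row, and all these rows have the same input.*

(b) *Let $\diamond\,\#\mathtt a^{i_1}T\cdots\#\mathtt a^{i_m}T\,\diamond$ be a factor of $z$, where $m,i_1,\dots,i_m\ge1$ and $T\in\mathsf{Row}((\mathtt s\vee\mathtt c)\mathsf{Row})^*$. Then $T$ is a legal table and the factor is $\mathrm{cert}(T)$.*

*Proof.* (a) By types 1 and 2, the addresses in such a factor are $1,2,\dots$. Different occurrences of words from $\mathsf{Row}$ cannot overlap. They have the same width by type 3 and the same input by type 4.

(b) By (a), $T$ is a table of some width $k$. By types 1 and 5, $i_p=p$ for all $p$, and by type 6, $m=k$. By type 7, applied to block $p$, the table is legal in column $p$. ∎

A clean database can read exponentially many rows, but only few inputs are relevant.

**Lemma 4.** *From a clean database $\mathcal D$, one can compute in polynomial time at most $n$ words of length $O(n)$, called* candidates, *with the following property. If the label of a path contains at least two occurrences of words from $\mathsf{Row}$, then their common input is a candidate.*

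*Proof.* Call a node $v$ an *anchor* if a path with label in $\mathsf{Row}$ ends in $v$ and a path with label in $\Sigma^*\mathsf{Row}$ starts in $v$. Fix a path of the second kind. It can be appended to every path of the first kind. By Lemma 3(a), all rows ending in $v$ therefore have the same input $w_v$.

The candidates are the words $w_v$. We find $w_v$ from a shortest path in the product of $\mathcal D$ with a fixed automaton for $\mathsf{Row}$, and this path has length $O(n)$. On a path with two rows, the node at the end of the first row is an anchor. ∎

Finally, clean databases can offer all legal tables for a given input.

**Lemma 5.** *From $w\in I^+$, one can compute in logarithmic space a clean, strongly connected database $\mathcal D_w$ with two properties. Every row that it reads has input $w$, and it reads $\mathrm{cert}(T)$ for every legal table $T$ with input $w$.*

*Proof.* Let $k=|w|$. Consider each $p\in[k]$ and each triple $\tau$ that is the $p$-th window of some row with input $w$. Create a chain with parallel edges from a node $\mathrm{in}_{p,\tau}$ to a node $\mathrm{out}_{p,\tau}$. Its full paths read exactly the words $\langle C\rangle$ such that $C$ has input $w$ and $\mathrm{win}_p(C)=\tau$. This takes $O(k^2)$ edges, since the permitted letters of different cells are independent.

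Add a node $r$ and the following connections, for all available $\tau,\tau'$:

- a path labelled $\diamond\#\mathtt a$ from $r$ to $\mathrm{in}_{1,\tau}$;
- an edge labelled $\sigma$ from $\mathrm{out}_{p,\tau}$ to $\mathrm{in}_{p,\tau'}$ whenever $(\tau,\tau')\in P_\sigma$;
- a path labelled $\#\mathtt a^{p+1}$ from $\mathrm{out}_{p,\tau}$ to $\mathrm{in}_{p+1,\tau'}$, for $p<k$;
- an edge labelled $\diamond$ from $\mathrm{out}_{k,\tau}$ to $r$.

The database is strongly connected. The labels of the paths from $r$ to $r$ are exactly the concatenations of words
$$\diamond\ \#\mathtt a\,T_1\ \cdots\ \#\mathtt a^k\,T_k\ \diamond,$$
where each $T_p$ is a table with input $w$ that is legal in column $p$. These include the required certificates.

In such a concatenation, all addresses, widths, inputs and headers are correct, which excludes types 1–6. Legality of $T_p$ in column $p$ excludes type 7. Every path extends to a path from $r$ to $r$, so $\mathcal D_w$ is clean. ∎

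## 4 General Xregex

We now state the main result.

**Theorem 1.** *For every $L\in\mathsf{PSpace}$, there are an xregex $\alpha$ with three variables and a language $Q\in\mathsf{coNP}$ such that:*

1. *$L\le_{\log}\mathrm{Eval}(\alpha)$.*
2. *Given $\mathcal D$, one can in polynomial time either decide $\mathrm{Eval}(\alpha)$, or compute a list of pairs $(u_i,q_i)$ such that $\mathcal D$ is a yes-instance if and only if $u_i\in L$ and $q_i\in Q$ for some $i$.*

*In particular, if $L$ is NP-hard, then $\mathrm{Eval}(\alpha)\equiv_T L$.*

**Corollary 1.** *The NP-hard polynomial-time Turing degrees of the problems $\mathrm{Eval}(\alpha)$ are exactly the NP-hard degrees in PSpace. Moreover, each of the classes $\mathsf{coNP}$, $\Delta_i^p$, $\Sigma_i^p$, $\Pi_i^p$ $(i\ge2)$ and $\mathsf{PP}$ has a many-one complete problem of the form $\mathrm{Eval}(\alpha)$.*

*Proof.* The first claim follows with Proposition 1. For the second, let $L$ be complete for the class. Each class contains coNP and is closed under intersection and polynomial-time disjunctive reductions. For PP, this follows from its closure under polynomial-time truth-table reductions [5]. Hence $\mathrm{Eval}(\alpha)$ belongs to the class. ∎

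### 4.1 Construction of the Query

Choose a polynomial $\pi\ge1$ and an in-place machine that accepts $\{u\,\square^{\pi(|u|)}\mid u\in L\}$, where $\square$ is a new letter. For an input $w$, let $N_w=|W|^{|w|}$ be the number of rows with input $w$. The *step words* for $w$ are
$$
e_\sigma(C)=\mathrm{cert}\big(\langle C\rangle\,\sigma\,\langle\sigma(C)\rangle\big),
$$
where $\sigma\in\{\mathtt s,\mathtt c\}$ and $C$ ranges over all rows with input $w$. Each step word has length $O(|w|^3)$.

We use the variables $\mathsf x,\mathsf y,\mathsf z$. For $\mathsf u\in\{\mathsf x,\mathsf z\}$ and a regular expression $\beta$ for a subset of $\mathsf{Row}$, let
$$
\begin{aligned}
\mathsf{step}_\sigma(\mathsf u,\beta)&=\diamond\ \#\mathtt a^+\,\mathsf u\,\sigma\,\mathsf y\{\beta\}\ (\#\mathtt a^+\,\mathsf u\,\sigma\,\mathsf y)^*\ \diamond\ \Sigma^*,\\
\mathsf{move}_\sigma(\mathsf u,\beta)&=\mathsf{step}_\sigma(\mathsf u,\beta)\ \mathsf u\{\mathsf y\}\ \Sigma^*.
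\end{aligned}
$$
If $\mathsf u$ holds $\langle C\rangle$, then the first expression is meant to read $e_\sigma(C)$. The second also sets $\mathsf u$ to $\langle\sigma(C)\rangle$. We combine them into three loops:
$$
\begin{aligned}
\mathsf{tour}={}&\mathsf x\{\mathsf{Zero}\}\,\Sigma^*\,
\big(\mathsf{step}_{\mathtt s}(\mathsf x,\mathsf{Row})\ \mathsf{move}_{\mathtt c}(\mathsf x,\overline{\mathsf{Zero}})\big)^*\\
&\qquad\mathsf{step}_{\mathtt s}(\mathsf x,\mathsf{Row})\ \mathsf{step}_{\mathtt c}(\mathsf x,\mathsf{Zero}),\\[2pt]
\mathsf{repeat}={}&\mathsf z\{\mathsf{Zero}\}\,\Sigma^*\,
\big(\mathsf{tour}\ \mathsf{move}_{\mathtt c}(\mathsf z,\overline{\mathsf{Zero}})\big)^*\
\mathsf{tour}\ \mathsf{step}_{\mathtt c}(\mathsf z,\mathsf{Zero}),\\[2pt]
\mathsf{compute}={}&\mathsf x\{\mathsf{Init}\}\,\Sigma^*\,
\big(\mathsf{move}_{\mathtt s}(\mathsf x,\overline{\mathsf{Acc}})\big)^*\
\mathsf{step}_{\mathtt s}(\mathsf x,\mathsf{Acc}).
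\end{aligned}
$$
The query is
$$\alpha=\mathsf{err}\ \vee\ (\mathsf{repeat}\cdot\mathsf{compute}).$$

We call the displayed subexpressions $\Sigma^*$ *gaps*. For an accepted input $w$, the *intended match* proceeds as follows.

- In $\mathsf{tour}$, the variable $\mathsf x$ counts through all rows with input $w$. Every step word for $w$ is read on the way.
- In $\mathsf{repeat}$, the variable $\mathsf z$ counts through the same rows, so there are exactly $N_w$ tours.
- In $\mathsf{compute}$, the variable $\mathsf x$ follows the machine until it accepts. This takes at most $N_w$ steps.

The *script* of $w$ is the sequence $F_1,\dots,F_m$ of words that this match reads outside the gaps. Each $F_i$ is a step word for $w$ or encodes a row with input $w$, and $m=O(N_w^2)$. A database *follows* the script if it reads a word of $F_1\Sigma^*F_2\Sigma^*\cdots F_m\Sigma^*$.

### 4.2 Proof of Theorem 1

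We first show that a clean database admits only intended matches.

**Lemma 6.** *A clean database reads a word of $\mathcal L(\mathsf{repeat}\cdot\mathsf{compute})$ if and only if it follows the script of an accepted candidate.*

*Proof.* If the database follows a script, use the intended match and fill the gaps accordingly.

Conversely, consider any match of the label of a path. Every value assigned to a variable is a factor of this label and belongs to $\mathsf{Row}$. By Lemma 3(a), these values encode rows with a common input $w$. By Lemma 4, $w$ is a candidate.

Suppose that $\mathsf{step}_\sigma(\mathsf u,\beta)$ is entered while $\mathsf u$ holds $\langle C\rangle$. All its blocks repeat the same word after their headers. By Lemma 3(b), it reads $e_\sigma(C)$ before its gap and assigns $\langle\sigma(C)\rangle$ to $\mathsf y$. This value must belong to $\mathcal L(\beta)$.

In each of the three loops, the starting row is determined by $w$. Another iteration and the exit impose complementary conditions on the next row. So $w$ determines the entire match apart from the gaps. The last loop can be left only if the machine accepts $w$, and then the match is the intended one. ∎

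Call a strongly connected component *complete for $w$* if every step word for $w$ labels a path inside it. The next lemma removes the computation from the condition on the database.

**Lemma 7.** *Let $w$ be accepted. If $\mathcal D$ has a component that is complete for $w$, then $\mathcal D$ follows the script of $w$. If $N_w>n$, then the converse holds.*

*Proof.* Each $\langle C\rangle$ is a factor of $e_{\mathtt c}(C)$. Hence a complete component contains a path for every word of the script. By strong connectivity, these paths can be joined in the required order.

Conversely, a path that follows the script contains $N_w$ successive tours. If $N_w>n$, then two of them start at the same node. The closed path between these two visits lies in one component and contains a whole tour. That component is complete for $w$. ∎

*Proof of Theorem 1.* For the first claim, map $u$ to $\mathcal D_w$, where $w=u\,\square^{\pi(|u|)}$. By Lemma 5, this database is clean and strongly connected, it is complete for $w$, and $w$ is its only candidate. By Lemmas 6 and 7, it is a yes-instance if and only if $u\in L$.

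For the second claim, let $Q$ be the set of pairs $(S,w)$ such that the database $S$ reads every step word for $w$. A counterexample consists of a row $C$ and a symbol $\sigma$. We can construct $e_\sigma(C)$ and test whether $S$ reads it in polynomial time. Hence $Q\in\mathsf{coNP}$.

Given $\mathcal D$, proceed as follows.

1. If $\mathcal D$ is not clean, accept.
2. Compute the candidates and discard those not of the form $u\,\square^{\pi(|u|)}$.
3. For each candidate $w$ with $N_w\le n$, simulate the machine for $N_w$ steps. If it accepts, construct the script and test whether $\mathcal D$ follows it. If so, accept.
4. For each candidate $w=u\,\square^{\pi(|u|)}$ with $N_w>n$ and each strongly connected component $S$, output the pair $(u,(S,w))$.

Steps 1 and 2 take polynomial time by Lemmas 2 and 4. In Step 3, the script has polynomial total length, so the test is a product construction with an automaton of polynomial size. Step 4 produces at most $n^2$ pairs. Correctness follows from Lemmas 6 and 7.

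If $L$ is NP-hard, then an oracle for $L$ also decides $Q$. Thus $\mathrm{Eval}(\alpha)\equiv_T L$. ∎

## 5 Sequential Xregex with One Variable

A sequential xregex cannot update its variable, so we store the whole computation at once. For an in-place machine $M$, let $\mathsf{Run}=\mathsf{Init}\ \mathtt s\ (\overline{\mathsf{Acc}}\ \mathtt s)^*\ \mathsf{Acc}$ and
$$
\alpha_M=\mathsf{err}\ \vee\ \big(\diamond\ \#\mathtt a^+\,\mathsf x\{\mathsf{Run}\}\ (\#\mathtt a^+\,\mathsf x)^*\ \diamond\big).
$$
This xregex is sequential, has one variable, and is computable from $M$. Only one of its references is under a star.

A *run on $w$* is a legal table in $\mathsf{Run}$ with input $w$. A run is determined by its first row.

**Lemma 8.** *A clean database is a yes-instance of $\mathrm{Eval}(\alpha_M)$ if and only if it reads $\mathrm{cert}(T)$ for a run $T$ on some candidate. In particular, $\mathcal D_w$ is a yes-instance if and only if there is a run on $w$.*

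*Proof.* The second alternative of $\alpha_M$ matches the certificate of every run. By Lemma 3(b), it matches no other word read by a clean database. A run has at least two rows, so its input is a candidate by Lemma 4. The last claim follows from Lemma 5. ∎

### 5.1 Problems in NP

A *witness relation* is a polynomial-time decidable relation $R$ on binary words such that $R(u,y)$ implies $|y|=\ell(u)$. Here $\ell$ is polynomial-time computable and polynomially bounded.

The problem $\mathrm{Wit}(R)$ receives a word $u$ and a Boolean circuit $K$ with $\ell(u)$ inputs. It asks whether some $y$ satisfies $R(u,y)$ and $K(y)=1$. The circuit accounts for the ability of a database to exclude some runs.

**Theorem 2.** *For every witness relation $R$, there is a sequential xregex $\alpha$ with one variable such that $\mathrm{Wit}(R)\le_{\log}\mathrm{Eval}(\alpha)$, and $\mathrm{Eval}(\alpha)$ has a polynomial-time disjunctive reduction to $\mathrm{Wit}(R)$.*

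*Proof.* We let the initial rows of $M$ carry an arbitrary binary word $y$, followed by blanks, on the work track. The machine checks that its input $w$ encodes a pair $(u,K)$ followed by padding. It then checks that $R(u,y)$ holds and that $K(y)=1$. It rejects if it runs out of space.

The machine works in polynomial time. With a suitable polynomial amount of padding, it has enough space for every $y$ of length $\ell(u)$. So the map $(u,K)\mapsto\mathcal D_w$ is the first reduction, by Lemma 8.

For the second reduction, accept if $\mathcal D$ is not clean. Otherwise, consider each candidate $w$ that encodes a pair $(u,K)$ and has length at least $\ell(u)$. The following property of $y\in\{0,1\}^{\ell(u)}$ is decidable in polynomial time:

> The initial row given by $w$ and $y$ starts a run $T$, and $\mathcal D$ reads $\mathrm{cert}(T)$.

We can therefore construct a circuit $K_w$ for this property in polynomial time. The property implies $R(u,y)$. By Lemma 8, $\mathcal D$ is a yes-instance if and only if one of the pairs $(u,K_w)$ belongs to $\mathrm{Wit}(R)$. ∎

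**Corollary 2.** *There are single-edge CXRPQs with one variable whose evaluation problems are, respectively,*

(a) *P-complete under logspace reductions;*

(b) *polynomial-time Turing equivalent to integer factoring;*

(c) *in NP, but neither in P nor NP-hard, provided that $\mathsf P\ne\mathsf{NP}$.*

*Proof.* (a) Let $\ell=0$ and let $R(u,\varepsilon)$ always hold. Then $\mathrm{Wit}(R)$ is the circuit value problem.

(b) Suppose that each $u$ has at most one witness. Then $\mathrm{Wit}(R)$ is Turing equivalent to finding it. Indeed, a known witness can be tested on $K$. Conversely, the constant circuit $1$ tells whether there is a witness, and the circuits $K(y)=y_i$ reveal its bits.

For an integer $u\ge2$ in binary, take as witness the non-decreasing list of its prime factors. Write it in $|u|$ blocks of $|u|$ bits, with unused blocks set to zero at the end. This witness is unique, and it can be verified in polynomial time because primality is in P [1].

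(c) For a set $H$ of numbers, let $R_H(u,y)$ mean that $|u|\in H$ and $|y|=|u|$. If $H$ is finite, then $\mathrm{Wit}(R_H)\in\mathsf P$. If $H$ is cofinite, then circuit satisfiability reduces to $\mathrm{Wit}(R_H)$ by adding unused inputs.

Enumerate the clocked polynomial-time machines $A_0,A_1,\dots$ and the clocked polynomial-time oracle machines $B_0,B_1,\dots$. Requirement $2i$ says that $A_i$ does not decide $\mathrm{Wit}(R_H)$. Requirement $2i+1$ says that $B_i$ with oracle $\mathrm{Wit}(R_H)$ does not decide SAT. For each requirement, there is an exhaustive search for an input that confirms it. The search consults $H$ through queries written in unary.

Define $H=\{k\mid f(k)\text{ is even}\}$, with $f(0)=0$ and the following recursion. Run the search for requirement $f(k)$ for $k$ steps. Put $f(k+1)=f(k)+1$ if it succeeds, and $f(k+1)=f(k)$ otherwise. The search only asks about numbers at most $k$. So $f$ is well defined and computable in time polynomial in $k$, and $R_H$ is a witness relation.

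If $f$ were eventually equal to $2i$, then $H$ would be cofinite and $A_i$ would decide $\mathrm{Wit}(R_H)$. If it were eventually equal to $2i+1$, then $H$ would be finite and $B_i$ would reduce SAT to $\mathrm{Wit}(R_H)$. Both cases imply $\mathsf P=\mathsf{NP}$. Hence all requirements hold, and Theorem 2 gives the query. ∎

### 5.2 An Infinite Space Hierarchy

The next result gives infinitely many different complexities without any assumption.

**Theorem 3.** *For every integer $c\ge1$ and every $L\in\mathsf{DSpace}(\log^c n)$, there is a sequential xregex $\alpha$ with one variable such that*
$$L\le_{\log}\mathrm{Eval}(\alpha)\quad\text{and}\quad\mathrm{Eval}(\alpha)\in\mathsf{NSpace}(\log^c n).$$
*Consequently, these queries fall into infinitely many logspace degrees.*

*Proof.* On input $w=u\,\square^j$, let $M$ simulate the space-bounded machine for $L$ on $u$. It marks the position of the input head and keeps the simulated work tape at the left end. It rejects if $w$ has another form or if there is too little room. Linear padding suffices, so Lemma 8 gives $L\le_{\log}\mathrm{Eval}(\alpha_M)$.

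Given access to $w$, each row of this computation is described by $O(\log^c|w|)$ bits. Hence the certificate of the run can be generated letter by letter in this space, by restarting the simulation for each block.

To evaluate $\alpha_M$, choose nondeterministically between two procedures. The first searches for an error. The second guesses and verifies an anchor $v$, as defined in the proof of Lemma 4. It then generates the certificate for $w_v$ and guesses a path with this label, edge by edge. Whenever it needs the length or a letter of $w_v$, it guesses a path that ends in $v$ and has its label in $\mathsf{Row}$. Branches that exceed the space bound $O(\log^c n)$ reject.

If the database is not clean, then it is a yes-instance and the first procedure accepts. If it is clean, then all successful guesses describe the same word $w_v$, which has length $O(n)$. The second procedure is then correct by Lemma 8.

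For the consequence, the space hierarchy theorem gives
$$L_i\in\mathsf{DSpace}(\log^{3^i}n)\setminus\mathsf{DSpace}(\log^{2\cdot3^{i-1}}n)\qquad(i\ge1).$$
By Savitch's theorem, the query for $L_i$ is in $\mathsf{DSpace}(\log^{2\cdot3^i}n)$. It is not in $\mathsf{DSpace}(\log^{2\cdot3^{i-1}}n)$, because that class is closed under logspace reductions. So these queries are pairwise inequivalent. ∎

### 5.3 Undecidability of Tractability

**Theorem 4.** *Among the sequential xregex with one variable, the set $\{\alpha\mid\mathrm{Eval}(\alpha)\in\mathsf{NL}\}$ is not recursively enumerable, and neither is its complement. The same holds with $\mathsf P$ in place of $\mathsf{NL}$, unless $\mathsf P=\mathsf{PSpace}$.*

*Proof.* Let $K$ be the set of true quantified Boolean formulas followed by any number of padding symbols. It is PSpace-complete and is accepted by an in-place machine. From a Turing machine $X$, we can construct in-place machines for
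$$
K_X=\{w\in K\mid X\text{ halts on the empty input within }|w|\text{ steps}\}
$$
and for $K\setminus K_X$. Let $M$ be either of them.

If the language of $M$ is finite, then there are finitely many runs. By Lemma 8, $\mathrm{Eval}(\alpha_M)$ asks whether the database reads an error or one of finitely many fixed words. This is in NL.

If $M$ accepts all but finitely many words of $K$, then $K$ reduces to its language by padding. By Lemma 8, $\mathrm{Eval}(\alpha_M)$ is PSpace-hard under logspace reductions. It is then not in NL, since $\mathsf{NL}\ne\mathsf{PSpace}$.

So the query for $K_X$ is in NL exactly if $X$ does not halt, and the query for $K\setminus K_X$ is in NL exactly if $X$ halts. This reduces the halting problem both to the set and to its complement. If $\mathsf P\ne\mathsf{PSpace}$, then the same reductions work for P. ∎

## 6 Conclusions and Open Problems

Above NP, path queries with string variables have exactly the degrees of PSpace. Even for CXRPQs with one edge and one variable, there are infinitely many logspace degrees, and no effective criterion identifies the queries in NL. Any decidable sufficient condition for membership in NL, such as those of [13], must therefore miss some queries.

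We leave four questions open.

1. Does Theorem 1 hold for sequential xregex? We do not even know a coNP-complete CXRPQ. Our proof needs gaps between the steps of a computation, and a single stored table has none.
2. Is every problem in NP equivalent to some $\mathrm{Eval}(\alpha)$?
3. Is there a decidable class of CXRPQs in NL that contains an equivalent query for every CXRPQ in NL? Theorem 4 does not exclude this.
4. Is there a classification for the deterministic xregex of [7]? All our constructions depend on guessing the position of an error.
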